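\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[all]{xy}

\def\kk{{\bf k}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\bP{{\bar{\mathcal P}}}
\def\F{{\mathcal F}}
\def\bF{{\bar{\mathcal F}}}
\def\I{{\mathcal I}}
\def\uu{{\bf u}}
\def\inn{{\rm in}}
\def\id{{\rm id}}
\def\Aut{{\rm Aut}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The category of posets and bar constructions for properads over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected operad over a field, Livernet factored the map from the
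Ginzburg--Kapranov bar construction to the cotriple bar construction through
Fresse's levelization. We extend this factorization to every augmented
properad over any commutative ring, with arbitrary coefficients. The map from
the level complex to the cotriple complex is always a natural chain homotopy
equivalence, and for operads it has an explicit retraction. The other two
maps can fail to be quasi-isomorphisms, and we give a necessary and sufficient
condition on the ring and the arities which prevents this. For operads, the
defect on trees with at most $n$ internal edges is killed by $n!$, and this
is optimal.
\end{abstract}
\maketitle

\section*{Introduction}

Three complexes are known as the bar construction of an augmented operad.
The complex $K$ of Ginzburg and Kapranov \cite{GK} is spanned by trees. The
simplicial bar construction $S$, which treats the operad as a monoid, is
spanned by trees with levels. The cotriple complex $N$ of the free operad
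monad is spanned by nested trees. S.~Shnider and D.~Van Osdol \cite{SVO}
compared the homology of the first two, and B.~Fresse \cite{Fr} related them
by the levelization morphism $\Phi$. M.~Livernet \cite{Liv} obtained a
quasi-isomorphism $\kappa:K\to N$ from the Koszul property of the category of
trees. Her main theorem, for a connected operad over a field and with trivial
coefficients, provides a commutative triangle
$$\xymatrix@R=6mm{&K\ar[dl]_{\Phi}\ar[dr]^{\kappa}&\\ S\ar[rr]_{\psi}&&N.}$$
She concludes that $\psi$ is a quasi-isomorphism because the other two sides are.

B.~Vallette proved that $\Phi$ is a quasi-isomorphism for weight graded
properads in characteristic zero \cite[Theorem 6.7]{Val}, and J.~Leray
deduced the case of protoperads \cite{Ler}. For operads with trivial
components in arities $0$ and $1$, M.~Ching \cite{Ch} compared levels and
trees topologically, and G.~Heuts and I.~Moerdijk \cite{HM} did so in general
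base categories. In all these results the automorphisms of the indexing
graphs are harmless: there are none, or the characteristic is zero, or a
projectivity assumption is made.

\medskip

We determine what happens when these assumptions are dropped. Our main theorem
\ref{T:main} holds for every augmented properad over every commutative ring,
with or without coefficients in modules. It requires no connectivity, weight
grading, flatness or cofibrancy. The triangle still exists and commutes, and
$\psi$ is a chain homotopy equivalence, with natural and equivariant inverse
$\rho$ and homotopies. Moreover $\rho\kappa=\Phi$, so each of $\Phi$ and
$\kappa$ factors through the other. For operads, and for properads with
coefficients, $\rho$ has a closed formula and $\rho\psi=\id$. Already for
connected operads, this retraction strengthens the theorem of \cite{Liv}.

The statement on $\psi$ cannot be obtained from the other two sides, since
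these are not quasi-isomorphisms in general. Theorem \ref{T:crit} shows that
they are equivalences for all properads with prescribed arities if and only
if the groups of vertex symmetries of the relevant graphs have invertible
order. In particular, Vallette's assumption on the characteristic is
necessary. For connected operads, $\Phi$ is always an equivariant homotopy
equivalence in arity $n$ exactly when $\lfloor n/2\rfloor!$ is invertible.
For arbitrary operads, theorem \ref{T:denom} inverts $\Phi$ explicitly, with
optimal denominators.

\medskip

The three complexes depend on a graph only through the poset of its vertices,
so we replace the category of trees by the category of connected posets and
contractions, considered for other purposes by A.~Cebrian and W.~Forero
\cite{CF}. Behind the complexes lie three cell decompositions of the order
polytope of R.~Stanley \cite{St}, in the form used by P.~Galashin \cite{Gal}.
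The proof follows the method of acyclic models \cite{BB}. Its key point is
that the two simplicial decompositions are \emph{equivariantly} contractible
over $\Z$, while the decomposition by faces need not be. The resulting
discrepancy is analogous to the one M.~Barr found between Harrison homology
and cotriple homology in positive characteristic \cite{Ba}.

\medskip

Section 1 constructs and compares three modules over the category of posets.
Section 2 identifies them with the bar constructions and proves the main
theorem. Section 3 deals with the levelization morphism in positive
characteristic and with cooperad structures.

\medskip

\noindent{\bf Notation.} Throughout, $\kk$ is a commutative ring, and dg
$\kk$-modules may be unbounded. We write $s$ for the suspension, $\Sigma_n$
for the symmetric group and $\epsilon(\sigma)$ for the signature.

\section{The category of posets}

\subsection{Posets and contractions}

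\begin{defn}
A nonempty subset of an ordered set is {\sl connected} if its comparability
graph is connected. It is {\sl convex} if it contains every element lying
between two of its elements. By a {\sl poset} we mean a finite connected
ordered set. A partition $\pi$ of a poset $V$ is {\sl admissible} if its
blocks are connected and the relations of $V$ generate a partial order on the
set $V/\pi$ of blocks. A {\sl contraction} $q:V\to W$ is a projection
$q_\pi:V\to V/\pi$ followed by an isomorphism.
\end{defn}

\begin{lem}\label{L:convex}
Let $q:V\to W$ be a contraction and let $Z\subset W$ be convex. The
components of $q^{-1}(Z)$ are the preimages of the components of $Z$.
\end{lem}

\begin{proof}
The image of a connected set is connected. Conversely, two elements $w<w'$ of
$Z$ are joined by a chain of images of relations of $V$, and this chain stays
in $Z$ by convexity. Since the fibres of $q$ are connected, $q^{-1}(w)$ and
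$q^{-1}(w')$ lie in one component of $q^{-1}(Z)$.
\end{proof}

The fibres of a contraction are convex, so the lemma shows that contractions
compose. Let $\C$ be the category of posets and contractions. A full
subcategory is {\sl closed} if it contains the target of every contraction
whose source it contains. The posets having a least element form a closed
subcategory $\C_0$.

Let $\Pi(V)$ be the set of admissible partitions of $V$, with $\pi\le\pi'$
when $\pi'$ refines $\pi$. Its least element $\hat0$ has one block, and its
greatest element $\hat1$ is discrete. The pullback $q_\pi^*$ identifies
$\Pi(V/\pi)$ with the interval $[\hat0,\pi]$. The admissible partitions with
$|V|-1$ blocks correspond to the covering relations $u\lessdot v$.

\begin{defn}
Let $J(V)$ be the set of upper sets of $V$ other than $\emptyset$ and $V$,
ordered by inclusion. Let $\uu=\{U_1\supsetneq\dots\supsetneq U_n\}$ be a
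chain in $J(V)$, with $n\ge0$, and put $U_0=V$, $U_{n+1}=\emptyset$. The sets
$U_i\setminus U_{i+1}$, $0\le i\le n$, are the {\sl levels} of $\uu$. We
denote by $c(\uu)$ the partition of $V$ into the components of the levels.
\end{defn}

A relation between distinct blocks of $c(\uu)$ strictly raises the level, so
$c(\uu)$ is admissible. The map $c$ is monotone, and $c(\uu)=\hat0$ only for
the empty chain. Levels are convex, so lemma \ref{L:convex} gives
\begin{equation}\label{E:c}
c(q^*\uu)=q^*c(\uu).
\end{equation}
Consequently the chains with $c(\uu)=\pi$ are the pullbacks of the chains
$\uu'$ in $J(V/\pi)$ with $c(\uu')=\hat1$. Finally, the chains of $n$
elements with $c(\uu)=\hat1$ correspond to the strictly increasing
surjections $V\to\{0,\dots,n\}$.

\subsection{Three right modules}

A {\sl right module} is a contravariant functor from $\C$ to chain complexes
of abelian groups. Morphisms and homotopies of right modules are required to
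be natural for all contractions. A {\sl left module} is a covariant functor
from $\C$ to dg $\kk$-modules. The same terms apply to closed subcategories.

\begin{defn}
A right module $X$ is {\sl cellular} if there are graded subgroups
$X^\inn(V)\subset X(V)$, preserved by isomorphisms, such that the maps
$q_\pi^*$ induce an isomorphism
$\bigoplus_{\pi\in\Pi(V)}X^\inn(V/\pi)\cong X(V)$.
\end{defn}

We regard $X^\inn(V)$ as a complex, namely the quotient of $X(V)$ by the
summands with $\pi\ne\hat1$. As a graded functor, $X$ is induced from the
subcategory of isomorphisms. Hence a graded natural map $X\to Y$ is the same
as a family of maps $X^\inn(V)\to Y(V)$ natural for isomorphisms. For the same
reason, for a left module $M$ one has, as graded modules,
\begin{equation}\label{E:tensor}
X\otimes_\C M=\bigoplus_{[V]}X^\inn(V)\otimes_{\Aut V}M(V).
\end{equation}
If $M$ vanishes outside a closed subcategory $\D$, then
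$X\otimes_\C M=X\otimes_\D M$.

For a finite ordered set $Q$, let $\tilde C(Q)$ be its augmented complex of
oriented chains, graded by the number of vertices. In degree $n\geq0$ it is
spanned by symbols $[x_1,\dots,x_n]$ with pairwise comparable entries. These
are alternating and vanish when two entries agree, and
$$d[x_1,\dots,x_n]=\sum_{i=1}^n(-1)^{i-1}[x_1,\dots,\widehat{x_i},\dots,x_n].$$

\begin{defn}
Let $\det V=\Lambda^{|V|}\Z[V]$, placed in degree $|V|-1$. We set
$$K(V)=\bigoplus_{\pi\in\Pi(V)}\det(V/\pi),\qquad S(V)=\tilde C(J(V)),\qquad
N(V)=\tilde C(\Pi(V)\setminus\{\hat0\}).$$
The differential of $K$ is the natural map which has, on $\det V$, one
component for each cover $u\lessdot v$, namely
$u\wedge v\wedge\omega'\mapsto\{u,v\}\wedge\omega'$.
\end{defn}

We check in lemma \ref{L:maps} that $d^2=0$ on $K$. The three modules are
cellular. One has $K^\inn(V)=\det V$, the group $S^\inn(V)$ is spanned by the
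chains with $c(\uu)=\hat1$, and $N^\inn(V)$ is spanned by the chains
containing $\hat1$. When $|V|=1$, all three are spanned by the empty symbol.
The three modules are the constant functor $\Z$ in degree $0$, and they
vanish on $V$ in degrees above $|V|-1$.

\begin{ex}\label{Ex:tree}
Let $V$ be the set of vertices of a rooted tree, with the root $v_0$ as least
element. Let $E=\{e_1,\dots,e_n\}$ be its set of internal edges, and let
$v_i$ be the upper end of $e_i$. Recording the edges which are not contracted
identifies $\Pi(V)$ with the set of subsets of $E$. Identifying
$v_0\wedge\dots\wedge v_n$ with $e_1\wedge\dots\wedge e_n$ gives
$K(V)=\Lambda\,\Z[E]$, with
$$d(e_1\wedge\dots\wedge e_n)=\sum_i(-1)^{i-1}
e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_n.$$
The partition $c(\uu)$ corresponds to $N_1\cup\dots\cup N_n$, where $N_i$ is
the set of edges with exactly one end in $U_i$.
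\end{ex}

\subsection{The morphisms $\Phi$ and $\psi$}

For a linear extension $\ell=(v_0,\dots,v_n)$ of $V$, put
$[\ell]=[U_1,\dots,U_n]$ with $U_i=\{v_i,\dots,v_n\}$. For a generator
$\omega$ of $\det V$, define the sign $\epsilon_\ell$ by
$v_0\wedge\dots\wedge v_n=\epsilon_\ell\,\omega$. We define $\Phi:K\to S$ and
$\psi:S\to N$ by
\begin{align}
\Phi(\omega)&=\sum_\ell\epsilon_\ell\,[\ell],\label{E:Phi}\\
\psi[U_1,\dots,U_n]&=\sum_{\sigma\in\Sigma_n}\epsilon(\sigma)
\big[c\{U_{\sigma(1)}\},\,c\{U_{\sigma(1)},U_{\sigma(2)}\},\,\dots,\,
c\{U_1,\dots,U_n\}\big].\label{E:psi}
\end{align}
These formulas extend those given for trees in \cite{Fr} and \cite{Liv}.

\begin{lem}\label{L:maps}
One has $d^2=0$ on $K$, and $\Phi$ and $\psi$ are morphisms of right modules.
\end{lem}

\begin{proof}
Consider the term of $d[\ell]$ which omits $U_i$. If $v_{i-1}$ and $v_i$ are
incomparable, exchanging them gives another linear extension, with the same
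term and the opposite sign $\epsilon_\ell$. Otherwise $v_{i-1}\lessdot v_i$,
and the term comes from a linear extension of the poset obtained by
contracting this cover. Each linear extension of each such quotient arises
exactly once. The corresponding component of $d(v_0\wedge\dots\wedge v_n)$ is
$$(-1)^{i-1}v_0\wedge\dots\wedge\{v_{i-1},v_i\}\wedge\dots\wedge v_n,$$
so the signs agree and $d\Phi=\Phi d$. Since $\Phi$ is injective, $d^2=0$ on $K$.

The map $\psi$ is natural by \eqref{E:c}. In $d\psi[U_1,\dots,U_n]$, the
terms which omit the $i$-th entry, for $i<n$, cancel in pairs $\sigma$,
$\sigma\circ(i\ i{+}1)$. The terms which omit the last entry and have
$\sigma(n)=j$ add up to
$(-1)^{n-1}(-1)^{n-j}\psi[U_1,\dots,\widehat{U_j},\dots,U_n]$. Hence
$d\psi=\psi d$.
\end{proof}

\subsection{Comparison of the three modules}

For trees, the contractibility of $J(V)$ is the main step of \cite{HM}. We
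need it for all posets, and equivariantly.

\begin{lem}\label{L:contr}
For $|V|\ge2$, the complexes $S(V)$ and $N(V)$ have contracting homotopies
$h_V$ which are natural for isomorphisms.
\end{lem}

\begin{proof}
For $N(V)$ take $h_V[\pi_1,\dots,\pi_n]=[\hat1,\pi_1,\dots,\pi_n]$.

For $S(V)$, let $T$ be the set of maximal elements of $V$. Since $V$ is
connected and $|V|\geq 2$, no element is both minimal and maximal. Hence
$T\in J(V)$. If $U\in J(V)$, then $V\setminus U$ contains a minimal element,
so $f(U)=U\cup T$ also lies in $J(V)$. The map $f$ is monotone and
$U\subset f(U)\supset T$. For $x=[U_1,\dots,U_n]$ written in increasing
order, put
$$a(x)=[T,fU_1,\dots,fU_n],\qquad
b(x)=\sum_{i=1}^n(-1)^{i-1}[U_1,\dots,U_i,fU_i,\dots,fU_n].$$
These are the usual cone and prism operators: $da+ad=f_*$ and
$db+bd=f_*-\id$. Take $h_V=a-b$.
\end{proof}

\begin{lem}\label{L:comp}
Let $X\in\{K,S,N\}$ and $Y\in\{S,N\}$, restricted to a closed subcategory.
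There is a morphism $X\to Y$ which is the identity in degree $0$. Two
morphisms $X\to Y$ which agree in degree $0$ are homotopic, and they are
equal if $X=K$.
\end{lem}

\begin{proof}
We argue by induction on the degree $n\ge1$. If $X^\inn_n(V)\ne0$, then
$|V|\ge2$, so $h_V$ is available. Suppose that $f$ is defined in degrees less
than $n$. For $x\in X_n^\inn(V)$, the element $f(dx)$ is a cycle, and we put
$f(x)=h_Vf(dx)$. This is natural for isomorphisms, so it extends to $X_n$, and
$df=fd$.

Let $f$ and $g$ agree in degree $0$, and put $H=0$ in that degree. Suppose
that $dH+Hd=f-g$ in degrees less than $n$. For $x\in X_n^\inn(V)$, the element
$z=f(x)-g(x)-H(dx)$ is a cycle. Setting $H(x)=h_V(z)$ extends the homotopy to
degree $n$. If $X=K$, then $|V|=n+1$ and $H(x)\in Y_{n+1}(V)=0$. In that case
$H=0$ and $f=g$.
\end{proof}

Let $\kappa:K\to N$ be the unique morphism which is the identity in degree
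$0$. It is computed by the recursion $\kappa(\omega)=[\hat1,\kappa(d\omega)]$.
On rooted trees it is the antisymmetrization map of \cite{Liv},
\begin{equation}\label{E:kappa}
\kappa(e_1\wedge\dots\wedge e_n)=\sum_{\sigma\in\Sigma_n}\epsilon(\sigma)
\big[\{e_{\sigma(1)}\},\{e_{\sigma(1)},e_{\sigma(2)}\},\dots,\{e_1,\dots,e_n\}\big].
\end{equation}
Indeed the right-hand side is natural, and it is a chain map by the
computation made for $\psi$.

For $V\in\C_0$ and $\pi\ne\hat0$, let $r(\pi)$ be the complement of the block
of $\pi$ containing the least element. For trees, this is the map sending a
nested set to its join, as in \cite{FM}.

\begin{thm}\label{T:univ}
There is a morphism $\rho:N\to S$ such that
$$\psi\Phi=\kappa,\qquad\rho\kappa=\Phi,\qquad
\rho\psi\simeq\id_S,\qquad\psi\rho\simeq\id_N.$$
On $\C_0$ one can take
\begin{equation}\label{E:rho}
\rho[\pi_1,\dots,\pi_n]=[r(\pi_1),\dots,r(\pi_n)],
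\end{equation}
and then $\rho\psi=\id_S$.
\end{thm}

\begin{proof}
By lemma \ref{L:comp} there is a morphism $\rho$ which is the identity in
degree $0$, and every such morphism satisfies the four relations.

Let $V\in\C_0$. The block of the least element is convex, hence a lower set,
so $r(\pi)\in J(V)$. The map $r$ is monotone and commutes with pullbacks.
Thus \eqref{E:rho} is a morphism, equal to the identity in degree $0$. The
lowest level of a nonempty chain $\uu$ contains the least element, so it is
connected. Therefore $r(c(\uu))$ is the largest member of $\uu$. It follows
that $\rho$ sends the term of \eqref{E:psi} indexed by $\sigma$ to a symbol
with a repeated entry, unless
$U_{\sigma(1)}\subsetneq\dots\subsetneq U_{\sigma(n)}$. The one remaining term
is $\epsilon(\sigma)[U_{\sigma(1)},\dots,U_{\sigma(n)}]=[U_1,\dots,U_n]$.
\end{proof}

\begin{rem}\label{R:zigzag}
Outside $\C_0$ the map $\psi$ need not be injective. Take the poset with
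relations $v_0<v_2$, $v_0<v_3$, $v_1<v_3$, and let $\ell=(v_0,v_1,v_2,v_3)$.
Consecutive elements of $\ell$ are incomparable. So in every term of
$\psi[\ell]$ the last two entries equal $\hat1$, and $\psi[\ell]=0$.
\end{rem}

\subsection{The Koszul property}

Once automorphisms are forgotten, $K$ is as good as the other two modules.

\begin{prop}\label{P:koszul}
For every poset $V$, the map $\Phi^\inn:\det V\to S^\inn(V)$ is a homotopy
equivalence of complexes of abelian groups.
\end{prop}

\begin{proof}
Let $n=|V|-1$. We may assume $n\ge1$. The weakly increasing functions
$V\to\R$, modulo constants, form a polyhedral cone of dimension $n$. It
contains no line, because $V$ is connected. A cross-section of this cone is a
convex polytope of dimension $n-1$, the order polytope \cite{St,Gal}.

Each point of the cone is uniquely a positive combination of the
characteristic functions of a chain in $J(V)$, namely the chain of its upper
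level sets. So the order complex of $J(V)$ triangulates the polytope. The
interior consists of the strictly increasing functions, hence a simplex $\uu$
lies in the boundary if and only if $c(\uu)\ne\hat1$. Thus $S^\inn(V)$ is the
suspended chain complex of a ball relative to its boundary, and its homology
is $\Z$ in the top degree $n$. The cycle $\Phi^\inn(\omega)$ has coefficients
$\pm1$, so it is a generator. A quasi-isomorphism of bounded complexes of
free abelian groups is a homotopy equivalence.
\end{proof}

A homotopy equivalence of cellular modules induces one on the quotients
$X^\inn(V)$. So the homology of $N^\inn(V)$ is also $\det V$, concentrated in
top degree. For rooted trees this is the Koszul property of \cite{Liv}.

\section{Comparison of the bar constructions of a properad}

\subsection{Properads as left modules}

A {\sl bimodule} $M$ is a family of dg $\kk$-modules $M(O,I)$, functorial in
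bijections of the finite sets $O$ (outputs) and $I$ (inputs). Both sets may be
empty. A {\sl graph} is a finite connected directed graph with legs, with at
least one vertex and no directed cycle. Its vertices form a poset $V(G)$, with
$u\le v$ when there is a directed path from $v$ to $u$. We put
$$M(G)=\bigotimes_{v\in V(G)}M({\rm Out}(v),{\rm In}(v)),\qquad
\bF M(O,I)=\bigoplus_{[G]}M(G)_{\Aut G}.$$
The sum is over graphs with legs $(O,I)$, and isomorphisms fix the legs.
Substitution of graphs makes $\bF$ a monad.

We recall some definitions from \cite{Val}, which make sense over any ring.
The connected composition product $\boxtimes$ is the analogous sum over
connected graphs with two levels, one of which may be empty. It is a monoidal
product, whose unit $\I$ is $\kk$ in biarity $(1,1)$. Properads are its
monoids. An augmented properad is of the form $\PP=\I\oplus\bP$, where $\bP$ is
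an $\bF$-algebra. The free properad on $M$ is $\F M=\I\oplus\bF M$. Operads
are the properads supported on $|O|=1$, and for them $\boxtimes$ is the
plethysm. An operad is {\sl connected} if $\bP(0)=\bP(1)=0$.

The covers of $V(G)$ are realized by edges, and a directed path between two
vertices of a convex subset stays in that subset. Hence a partition $\pi$ of
$V(G)$ is admissible exactly when its blocks span connected subgraphs and
shrinking them creates no directed cycle. In that case one obtains a graph
$G/\pi$ with poset $V(G)/\pi$, and a composition map $\bP(G)\to\bP(G/\pi)$.
These maps make
$$M_\PP(V)(O,I)=\mathop{\rm colim}_{(G,\ V(G)\cong V)}\bP(G)$$
a left module. The colimit is taken over the groupoid of graphs with legs
$(O,I)$ equipped with an isomorphism of $V(G)$ with $V$. For $X$ cellular we
put $X(\PP)=X\otimes_\C M_\PP$. By \eqref{E:tensor},
\begin{equation}\label{E:graphs}
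X(\PP)(O,I)=\bigoplus_{[G]}X^\inn(V(G))\otimes_{\Aut G}\bP(G).
\end{equation}

\subsection{The three reduced bar constructions}

All identifications with classical complexes are understood up to the sign
conventions for their differentials.

\begin{prop}\label{P:reduced}
The complex $\I\oplus sK(\PP)$ is the bar construction of \cite{GK,Val}. The
complex $\I\oplus sS(\PP)$ is the normalized simplicial bar construction of
the monoid $\PP$ with coefficients in $\I$. The complex $N(\PP)$ is the
normalized cotriple complex computing the derived indecomposables of $\bP$.
\end{prop}

\begin{proof}
One has $s\det V(G)\otimes\bP(G)=(s\bP)(G)$. The differential of $K$ composes
the pairs of vertices forming a cover, which is the definition of the bar
differential.

The bimodule $\PP^{\boxtimes(n+1)}$ is a sum over graphs with levels
$0,\dots,n$. Erasing the vertices decorated by $\I$ leaves either the unit or
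a graph $G$ with a strictly increasing map $V(G)\to\{0,\dots,n\}$. The erased
vertices are recovered as the points where edges and legs cross a level. The
nondegenerate summands are those for which this map is onto, and they give
$S_n(\PP)$. The two outer faces vanish on them. The inner face $d_i$ merges
the levels $i-1$ and $i$ and composes the resulting components, which amounts
to omitting $U_i$.

The cotriple complex has $\bF^n\bP$ in degree $n$. For $n\geq1$ this is a sum
over graphs with a chain $\pi_1\le\dots\le\pi_n=\hat1$ in $\Pi(V(G))$. A
summand is degenerate when $\pi_1=\hat0$ or two entries agree, so the others
give $N_n(\PP)$. The face $d_0$ vanishes unless $\pi_1=\hat0$. For $i\ge1$ the
face $d_i$ omits $\pi_i$, and $d_n$ also composes along $\pi_{n-1}$ (along
$\hat0$ if $n=1$). This is the differential of $N(\PP)$.
\end{proof}

\subsection{Bar constructions with coefficients}

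Let $R$ be a right $\PP$-module and $L$ a left $\PP$-module for $\boxtimes$.
For instance, $L$ may be an algebra over an operad.

A {\sl marked graph} is a graph with a decomposition
$V_R\sqcup V_\PP\sqcup V_L$ of its vertices, such that the output legs are
exactly the outputs of the vertices in $V_R$, and the input legs are exactly
the inputs of the vertices in $V_L$. We decorate the three kinds of vertices
by $R$, $\bP$ and $L$. The poset $\hat V(G)$ of a marked graph is obtained from
the ordered set $V_\PP$ by adjoining a least element $\bot$ and a greatest
element $\top$.

Let $q:\hat V(G)\to W$ be a contraction with $|W|\ge2$. By convexity of the
fibres, $q(\bot)\neq q(\top)$. The fibres through $\bot$ and $\top$ are
$\{\bot\}\cup D$ and $\{\top\}\cup U$, for a lower set $D$ and an upper set $U$
of $V_\PP$. Each component of the subgraph spanned by $V_R\cup D$ carries an
element of $R\boxtimes\F\bP$. We shrink it to a vertex decorated by $R$, using
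the action. We treat $V_L\cup U$ in the same way, and we compose the other
fibres in $\bP$. The result is a decorated marked graph with poset $W$. By
associativity of the actions, this is compatible with composition of
contractions.

Define $M_{R,\PP,L}(V)$ in the same way as $M_\PP(V)$, using marked graphs and
isomorphisms $\hat V(G)\cong V$. It vanishes unless $V$ has a least and a
greatest element and these are distinct. A contraction of such a poset is
again of this kind or is a point, so $M_{R,\PP,L}$ is a left module. We put
$X(R,\PP,L)=X\otimes_\C M_{R,\PP,L}$. Formula \eqref{E:graphs} holds with
marked graphs and $\hat V(G)$.

\begin{prop}\label{P:coeff}
After one desuspension, $K(R,\PP,L)$ is the two-sided bar construction of
\cite{Fr,Val}, $S(R,\PP,L)$ is the normalized complex of
$R\boxtimes\PP^{\boxtimes\bullet}\boxtimes L$, and $N(R,\PP,L)$ is the
normalized cotriple complex of the functor
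$(R,\PP,L)\mapsto R\boxtimes_\PP L$.
\end{prop}

\begin{proof}
The graded bimodule $s^{-1}K(R,\PP,L)$ is $R\boxtimes\F(s\bP)\boxtimes L$. The
covers inside $V_\PP$ give the bar differential. The covers $\bot\lessdot v$ and
$v\lessdot\top$ give the terms in which one vertex acts on $R$ or on $L$.

A strictly increasing surjection $\hat V(G)\to\{0,\dots,n+1\}$ is the same as a
strictly increasing surjection $V_\PP\to\{1,\dots,n\}$. As in proposition
\ref{P:reduced}, these index the nondegenerate summands of
$R\boxtimes\PP^{\boxtimes n}\boxtimes L$. Omitting $U_{i+1}$ is the face $d_i$,
for $0\le i\le n$.

Triples $(R,\bP,L)$ are the algebras over the monad
$$T(A,M,B)=(A\boxtimes\F M,\ \bF M,\ \F M\boxtimes B).$$
The relative product of the free triple on $(A,M,B)$ is
$\Theta(A,M,B)=A\boxtimes\F M\boxtimes B$, which is the sum over marked graphs.
So the cotriple complex has $\Theta T^n(R,\bP,L)$ in degree $n$. Substituting
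the three components of $T$ into a marked graph produces a marked graph $G$
with an admissible partition $\pi\ne\hat0$ of $\hat V(G)$, and every such pair
arises once. Hence $\Theta T^n$ is the sum over marked graphs with a chain
$\hat0<\pi_0\le\dots\le\pi_n=\hat1$. Faces omit an entry and degeneracies
repeat one, so the normalized complex is $s^{-1}N(R,\PP,L)$.
\end{proof}

\subsection{The factorization theorem}

\begin{thm}\label{T:main}
Let $\kk$ be a commutative ring and $\PP$ an augmented properad in dg
$\kk$-modules. Let $K,S,N$ denote either its three reduced bar constructions,
or its three bar constructions with coefficients in a right module $R$ and a
left module $L$. There are chain maps $\Phi:K\to S$, $\kappa:K\to N$,
$\psi:S\to N$ and $\rho:N\to S$ with the following properties.
\begin{enumerate}
\item One has $\psi\Phi=\kappa$ and $\rho\kappa=\Phi$.
\item The maps $\psi$ and $\rho$ are mutually inverse chain homotopy equivalences.
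\item If $\PP$ is an operad, or in the case with coefficients, $\rho$ can be
taken to be \eqref{E:rho}. Then $\rho\psi=\id$, and $N$ is the direct sum of
$S$ and a contractible complex.
\end{enumerate}
All maps and homotopies are natural in $\PP$, $R$, $L$ and equivariant for
permutations of inputs and outputs. For a connected operad over a field, the
reduced maps $\Phi$, $\kappa$, $\psi$ are those of \cite{Liv}.
\end{thm}

\begin{proof}
Apply $-\otimes_\C M_\PP$ or $-\otimes_\C M_{R,\PP,L}$ to theorem \ref{T:univ},
and use propositions \ref{P:reduced} and \ref{P:coeff}. The maps and
homotopies act on the first factor only, which gives naturality and
equivariance. In case (3) the left module vanishes outside $\C_0$, so the last
part of theorem \ref{T:univ} applies. The complement of $S$ is the kernel of
$\rho$, which is contractible because $\psi\rho\simeq\id$.

For the last statement, write a chain $F_1\subset\dots\subset F_n$ of sets of
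edges as $(F_1,F_2\setminus F_1,\dots,F_n\setminus F_{n-1})$. By example
\ref{Ex:tree}, formulas \eqref{E:Phi}, \eqref{E:kappa} and \eqref{E:psi} then
become the definitions of $\Phi$, $\overline\kappa$ and $\overline\psi$ in
\cite{Liv}.
\end{proof}

By remark \ref{R:zigzag}, the identity $\rho\psi=\id$ does not extend to the
reduced bar constructions of all properads.

\section{The levelization morphism in positive characteristic}

\subsection{A necessary and sufficient condition}

Fix finite sets $O$ and $I$, a subgroup $H$ of $\Sigma_O\times\Sigma_I$, and a
set $A$ of biarities. An {\sl $A$-graph} is a graph with legs $(O,I)$ whose
vertices have their biarities in $A$. Let $\Gamma_H(G)$ be the group of
permutations of $V(G)$ induced by the automorphisms of $G$ which act on the
legs through an element of $H$.

\begin{thm}\label{T:crit}
The following conditions are equivalent.
\begin{enumerate}
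\item[(a)] For every $A$-graph $G$, the order of $\Gamma_H(G)$ is invertible in $\kk$.
\item[(b)] For augmented properads with $\bP$ supported on $A$, the map
$\Phi:K(\PP)(O,I)\to S(\PP)(O,I)$ is an $H$-equivariant chain homotopy
equivalence, naturally in $\PP$.
\item[(c)] For every such properad, this map induces a quasi-isomorphism on
$H$-coinvariants.
\end{enumerate}
One may replace $\Phi$ by $\kappa$. The same holds with coefficients, if one
also prescribes the supports of $R$ and $L$ and uses marked graphs and their
posets $\hat V(G)$.
\end{thm}

\begin{proof}
By theorem \ref{T:main} it suffices to treat $\Phi$. Clearly (b) implies (c).

Assume (a). The cone $Y$ of $\Phi:K\to S$ is cellular, and $Y^\inn(V)$ is
contractible by proposition \ref{P:koszul}. Consider $A$-graphs up to
isomorphisms acting on the legs through $H$. For one graph $G$ in each class,
average a contracting homotopy of $\kk\otimes Y^\inn(V(G))$ over $\Gamma_H(G)$,
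and transport the result to the other graphs of the class. By
\eqref{E:graphs}, these homotopies define an $H$-equivariant operator $h$ on
$Y(\PP)(O,I)$, natural in $\PP$, which preserves the number of vertices.

Write the differential as $d=d'+d''$, where $d'$ preserves the number of
vertices and $d''$ lowers it. Then $d'h+hd'=\id$, so
$$u=dh+hd=\id+(d''h+hd'').$$
The term in parentheses lowers the number of vertices, hence is locally
nilpotent. Thus $u$ is a natural equivariant chain automorphism, and $hu^{-1}$
contracts the cone. This proves (b).

Assume that (a) fails. Then there are an $A$-graph $G$ and a prime $p$ dividing
the order of $\Gamma=\Gamma_H(G)$ with $\kk/p\ne0$. In each biarity of $A$, let
$\bP$ be $\kk/p$, placed in degree $1$, with trivial symmetric group actions.
Let all compositions in $\bP$ be zero. The complexes of coinvariants then split
according to the class of the graph, and $\bP(G)$ is $\kk/p$ twisted by the
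signature of $\Gamma$. So the summand of $G$ in $K(\PP)(O,I)_H$ is $\kk/p$, with
zero differential. Let $x$ be its generator.

The group $\Gamma$ acts freely on the linear extensions of $V(G)$. Two terms
of $\Phi(x)$ indexed by the same orbit are equal in the coinvariants, since
the signature in $\epsilon_\ell$ cancels the one in $\bP(G)$. Therefore
$\Phi(x)$ is a multiple of $|\Gamma|$, so it is zero, and (c) fails.

With coefficients the proof is the same. In the last step, take $R$ and $L$ to
be $\kk$ in degree $0$ in the allowed biarities, with trivial symmetric group
actions and with $\PP$ acting through its augmentation.
\end{proof}

\begin{cor}\label{C:cases}\hfill
\begin{enumerate}
\item If $\Q\subset\kk$, all maps of theorem \ref{T:main} are natural
equivariant homotopy equivalences.
\item Over any ring, if $\PP$ is an operad with $\PP(0)=0$, then $\Phi$ and
$\kappa$ are natural homotopy equivalences in each arity, the symmetric group
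action being forgotten.
\item For $n\geq2$, the map $\Phi$ is a $\Sigma_n$-equivariant homotopy
equivalence in arity $n$ for all connected operads if and only if
$\lfloor n/2\rfloor!$ is invertible in $\kk$.
\item If some prime $p$ is not invertible in $\kk$, then $\Phi$ and $\kappa$
fail to be quasi-isomorphisms for some operad, for some weight graded properad
whose operations all have inputs and outputs, and for some connected operad
with coefficients in $\I$ and an algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. In (2), a vertex is determined by a leaf above it and
its distance to that leaf, so an automorphism fixing the leaves is trivial.

For (3), an automorphism acting on the vertices with prime order $p$ has an
orbit of $p$ incomparable vertices. Above them lie disjoint sets of at least
two leaves each, so $2p\le n$. Conversely, if $2p\le n$, the tree whose root
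carries $p$ binary vertices and $n-2p$ leaves has such an automorphism.

For (4), take $H$ trivial. In the first case use the tree whose root carries
$p$ vertices of arity $0$. In the second, use a vertex with $p$ outputs joined
through $p$ vertices of biarity $(1,1)$ to a vertex with $p$ inputs, with one
leg at each end. The properad constructed in the proof of theorem \ref{T:crit}
is weight graded, with $\bP$ in weight $1$. In the third case, use a vertex of
arity $p$ carrying $p$ binary vertices, with a unary vertex of $V_R$ below and
$2p$ vertices of $V_L$ of arity $0$ above.
\end{proof}

\begin{ex}
The homology modules themselves can differ. Let $\bP$ be spanned by a constant
$a$ and a commutative binary operation $\mu$, both of degree $0$, with zero
compositions. The tree $\mu(a,a)$ contributes $\kk/2$ to the homology of
$K(\PP)$. Its summand in $S(\PP)$ is the acyclic complex
$\kk\xrightarrow{\,\cong\,}\kk$.
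\end{ex}

\subsection{An inverse with optimal denominators}

For an operad $\PP$, let $F_nK(\PP)$, $F_nS(\PP)$ and $F_nN(\PP)$ be the
subcomplexes spanned by trees with at most $n$ internal edges. With the
notation of example \ref{Ex:tree}, define $\lambda:N(V)\to\Q\otimes K(V)$ for a
rooted tree $V$ by
$$\lambda[E_1,\dots,E_j]=\beta(E_1)\wedge\dots\wedge\beta(E_j),\qquad
\beta(E')=\frac1{|E'|}\sum_{e\in E'}e.$$

\begin{thm}\label{T:denom}
On trees with at most $n$ internal edges, $\lambda_n=n!\,\lambda$ has integer
coefficients. For every augmented operad over any ring, it induces a natural
equivariant chain map $\lambda_n\psi:F_nS(\PP)\to F_nK(\PP)$ with
$$(\lambda_n\psi)\,\Phi=n!\cdot\id,\qquad\Phi\,(\lambda_n\psi)\simeq n!\cdot\id.$$
Hence $n!$ kills the kernel and the cokernel of
$H_*(F_nK(\PP))\to H_*(F_nS(\PP))$. For $\kk=\Z$ there is an operad for which the
kernel contains an element of order $n!$.
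\end{thm}

\begin{proof}
The rooted trees with at most $n$ internal edges form a closed subcategory,
and $\lambda$ is natural on it. Since $d\beta(E')=1$ and $d$ is a derivation of
$\Lambda\,\Q[E]$, the map $\lambda$ commutes with differentials. For a strict
chain, the numbers $|E_1|,\dots,|E_j|$ are distinct and at most $n$. Their
product divides $n!$, so $\lambda_n$ is integral.

In each term of \eqref{E:kappa}, the $i$-th set adds one edge to the previous
one. Therefore
$$\lambda\kappa(e_1\wedge\dots\wedge e_j)=\sum_{\sigma\in\Sigma_j}
\frac{\epsilon(\sigma)}{j!}\,e_{\sigma(1)}\wedge\dots\wedge e_{\sigma(j)}
=e_1\wedge\dots\wedge e_j.$$
This gives $\lambda_n\psi\Phi=\lambda_n\kappa=n!\cdot\id$. The endomorphisms
$\Phi\lambda_n\psi$ and $n!\cdot\id$ of $S$ agree in degree $0$, so they are
homotopic by lemma \ref{L:comp}. Now tensor with the part of $M_\PP$ supported
on this subcategory.

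For the last statement, let $\bP$ be $\Z/n!$ in degree $1$ in arities $0$ and
$n$, with trivial actions and zero compositions. Let $G$ be the tree whose root
carries $n$ vertices of arity $0$. Its group of vertex symmetries is $\Sigma_n$.
As in the proof of theorem \ref{T:crit}, it contributes a summand $\Z/n!$ to
the homology of $F_nK(\PP)$, on which $\Phi$ is zero.
\end{proof}

\subsection{Cooperad structures}

For a connected operad, $\I\oplus sK(\PP)$ is a dg cooperad. R.~Campos,
J.~Ducoulombier and N.~Idrissi \cite{CDI} obtain a cooperad of level trees by
allowing certain permutations of levels. We can now decide when the unmodified
complex has a compatible structure.

\begin{cor}
If $\Q\subset\kk$, then for every connected operad $\I\oplus sS(\PP)$ and
$\I\oplus sN(\PP)$ have natural dg cooperad structures for which $\Phi$, $\psi$
and $\kappa$ are morphisms of cooperads. If some prime $p$ is not invertible in
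$\kk$, no cooperad structure on $\I\oplus sS({\rm Com})$ makes $\Phi$ a morphism
of cooperads.
\end{cor}

\begin{proof}
Suppose $\Q\subset\kk$. For each partial decomposition map $\Delta$ of
$sK(\PP)$, put $\Delta^S=(\Phi\otimes\Phi)\Delta\lambda\psi$ and
$\Delta^N=(\kappa\otimes\kappa)\Delta\lambda$. The cooperad axioms and the
compatibility with the three maps follow from $\lambda\kappa=\id$ and
$\psi\Phi=\kappa$.

Now suppose that a structure as in the second statement exists. Let $t$ be
the tree whose root carries $p$ binary vertices, and let $\Sigma_p$ permute its
$p$ pairs of leaves. Decompose along $t$, then project each factor to its part
of degree $1$, which is $s\kk$. This gives a $\Sigma_p$-equivariant map
$\theta:sS({\rm Com})(2p)\to(s\kk)^{\otimes(p+1)}$, whose target is the
signature representation.

Let $x\in sK({\rm Com})(2p)$ be the generator indexed by $t$. Since $\Phi$ is a
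morphism of cooperads and is the identity on corollas, $\theta\Phi(x)$ is a
generator. On the other hand, $\Sigma_p$ acts simply transitively on the linear
extensions of $V(t)$, so $\Phi(x)=\sum_{g\in\Sigma_p}\epsilon(g)\,gy$ for some
$y$. Thus $\theta\Phi(x)=p!\,\theta(y)$, and $p$ is invertible in $\kk$.
\end{proof}

\end{document}
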